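\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\CV}{\Conv(\Rn)}
\newcommand{\LCo}{\operatorname{LC}}
\newcommand{\LC}{\LCo(\Rn)}
\newcommand{\vm}{\operatorname{m}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\mathrm{I}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary*}{Corollary}

\title{$\SLn$ Covariant Minkowski Valuations\\ on Log-Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

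\begin{document}
\maketitle

\begin{abstract}
Continuous, $\SLn$ and translation covariant Minkowski valuations on log-concave functions on $\Rn$ are classified for all $n\ge2$, without assuming homogeneity or monotonicity. For $n\geq 3$, translation covariance is removed as well: every continuous, $\SLn$ covariant Minkowski valuation is built from three valuations on functions of one variable. This fails for $n=2$. Real-valued, $\SLn$ and translation invariant valuations are classified without assuming homogeneity or non-negativity.
\bigskip

\noindent
2020 AMS subject classification: 52B45 (26B25, 52A20, 52A41)
\end{abstract}

\noindent
Let $\mathcal S$ be a subset of a lattice. A map $\oZ$ from $\mathcal S$ to an abelian semigroup is a \textit{valuation} if
\begin{equation*}
\oZ(f\vee g)+\oZ(f\wedge g)=\oZ(f)+\oZ(g)
\end{equation*}
whenever all four arguments lie in $\mathcal S$. The classical example of $\mathcal S$ is the set $\Kn$ of convex bodies in $\Rn$, with union and intersection (see \cite{hadwiger,schneider}). If the semigroup is $\Kn$ with Minkowski addition, then $\oZ$ is a \textit{Minkowski valuation}. On convex bodies, the Minkowski valuations that commute with linear maps were determined by Ludwig \cite{ludwig}, Wannerer \cite{wannerer} and Haberl \cite{haberl}. Li \cite{li} extended these results to function-valued valuations.

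On spaces of functions, $\vee$ and $\wedge$ are the pointwise maximum and minimum; see \cite{survey} for a survey. We consider the space $\LC$ of upper semicontinuous, log-concave functions $f:\Rn\to[0,\infty)$, $f\not\equiv0$, that tend to $0$ at infinity, with the topology of hypo-convergence. A map $\oZ:\LC\to\Kn$ is $\SLn$ \textit{covariant} if $\oZ(f\circ\phi^{-1})=\phi\oZ(f)$ for $\phi\in\SLn$. It is \textit{translation covariant} if $\oZ(f(\cdot-x))=\oZ(f)+\oZ^0(f)x$ for some $\oZ^0:\LC\to\R$, and \textit{homogeneous} of degree $q$ if $\oZ(sf)=s^q\oZ(f)$ for $s>0$. Two basic examples are the level set body $[f]$ of Colesanti, Ludwig \& Mussnig \cite{clm_mink} and the moment vector $\vm(f)$, which Tsang \cite{tsang} had characterized on a weighted Lebesgue space. They are given by
\begin{equation*}
h([f],z)=\int_0^\infty h(\{f\ge s\},z)\d s,\qquad \vm(f)=\int_{\Rn}f(x)\,x\d x,
\end{equation*}
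where $h(K,\cdot)$ is the support function of $K$ and $h(\emptyset,\cdot)=0$. Mussnig \cite[Theorem 1]{mussnig} proved that for $n\ge3$ the continuous, homogeneous, $\SLn$ and translation covariant Minkowski valuations on $\LC$ are the maps
\begin{equation}\label{eq:old}
f\mapsto c_1[f^q]+c_2(-[f^q])+c_3\vm(f^q),\qquad c_1,c_2\ge0,\ c_3\in\R,\ q>0.
\end{equation}
A classification without homogeneity was obtained in \cite[Theorem 2]{clm_mink} for valuations that are monotone and translation invariant, again for $n\geq3$.

We first remove homogeneity and the restriction on the dimension. Let $\cA_k$ be the set of continuous $\xi:(0,\infty)\to\R$ for which
\begin{equation*}
\lim_{\e\to0^+}\int_\e^1\xi(s)\,|\log s|^k\,\frac{\mathrm ds}{s}
\end{equation*}
exists and is finite. We put $\xi(0)=0$ and read $\vm(\xi\circ f)$ as $\lim_{s\to0^+}\int_{\{f\ge s\}}\xi(f(x))\,x\d x$. Monotonicity is always meant in the weak sense. Let $n\ge2$.

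\begin{Theorem}\label{thm:cov}
A map $\oZ:\LC\to\Kn$ is a continuous, $\SLn$ and translation covariant Minkowski valuation if and only if there are increasing $\xi_1,\xi_2\in\cA_0$ and $\xi_3\in\cA_n$ such that
\begin{equation*}
\oZ(f)=[\xi_1\circ f]+(-[\xi_2\circ f])+\vm(\xi_3\circ f)
\end{equation*}
for all $f\in\LC$.
\end{Theorem}

\noindent
The $\xi_i$ are determined by the values of $\oZ$ on multiples of characteristic functions. So homogeneity forces $\xi_i(s)=c_is^q$, which is \eqref{eq:old}. In general the last term converges only conditionally; for instance, $\xi_3(s)=\sin(1/s)$ is allowed. Translation invariance means $\xi_1=\xi_2$ and $\xi_3=0$. Hence monotonicity is superfluous in \cite[Theorem 2]{clm_mink}, and that result also holds in the plane.

\begin{corollary*}
The continuous, $\SLn$ covariant and translation invariant Minkowski valuations on $\LC$ are the maps $f\mapsto[\xi\circ f]+(-[\xi\circ f])$ with increasing $\xi\in\cA_0$.
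\end{corollary*}

Next we drop translation covariance as well. On convex bodies this adds only finitely many parameters. On $\LC$ it adds much more, such as the convex hull of $\{f(x)\,x:x\in\Rn\}$. For $z\in\Rn$, $\theta\in\Sph$ and $s>0$, let
\begin{equation*}
P_zf(r)=\max\{f(x):x\cdot z=r\},\qquad R_\theta f(r)=f(r\theta)\quad(r\ge0),\qquad f_s=f\chi_{\{f\ge s\}},
\end{equation*}
where $\max\emptyset=0$. Let $\LCo(\R_+)$ consist of the functions in $\LCo(\R)$ supported in $\R_+=[0,\infty)$. A real-valued valuation $\nu$ on one of these two spaces has \textit{order} $k$ if $\nu(g(\cdot/\lambda))=\lambda^k\nu(g)$ for $\lambda>0$. We put $\nu(0)=0$. Call a triple $(\alpha,\beta,\gamma)$ \textit{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\alpha$ is a continuous valuation of order $1$ on $\LCo(\R)$, and $\alpha(g)\le\alpha(g_1)+\alpha(g_2)$ whenever $g,g_1,g_2$ have the same maximum and $\{g\ge s\}\subset\{g_1\ge s\}+\{g_2\ge s\}$ for all $s>0$.
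\item[(A2)] $\beta$ and $\gamma$ are continuous valuations of order $n+1$ on $\LCo(\R_+)$, and $\beta\ge0$.
\item[(A3)] For each $z$, the limit in \eqref{eq:main} below exists uniformly on compact subsets of $\LC$.
\end{itemize}
Let $n\geq3$.

\begin{Theorem}\label{thm:centro}
A map $\oZ:\LC\to\Kn$ is a continuous, $\SLn$ covariant Minkowski valuation if and only if there is an admissible triple $(\alpha,\beta,\gamma)$ such that
\begin{equation}\label{eq:main}
h(\oZ(f),z)=\alpha(P_zf)+\lim_{s\to0^+}\int_{\Sph}\big(|\theta\cdot z|\,\beta(R_\theta f_s)+(\theta\cdot z)\,\gamma(R_\theta f_s)\big)\d\theta
\end{equation}
for all $f\in\LC$ and $z\in\Rn$. The triple is unique. If $\beta$ and $\gamma$ are homogeneous of positive degree, then {\rm(A3)} follows from {\rm(A2)} and the limit is the integral with $f$ in place of $f_s$.
\end{Theorem}

\noindent
The statement is false for $n=2$ (see Section~\ref{se:ex}). Theorem~\ref{thm:centro} is less explicit than Theorem~\ref{thm:cov}: its parameters are valuations on functions of one variable, and we do not list these or make (A3) explicit in general. For polytopes containing the origin, a similar splitting into a support function term and an integral term appears in \cite[Theorem 1]{li}.

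The proof of Theorem~\ref{thm:cov} uses the following result. It was known for non-negative valuations \cite{clm} and for homogeneous ones \cite[Theorem 2]{mussnig}. Let $n\ge2$.

\begin{Theorem}\label{thm:inv}
A map $\oZ:\LC\to\R$ is a continuous, $\SLn$ and translation invariant valuation if and only if there are a continuous $\xi_0:(0,\infty)\to\R$ and $\xi\in\cA_{n-1}$ such that
\begin{equation*}
\oZ(f)=\xi_0(\max f)+\lim_{s\to0^+}\int_{\{f\ge s\}}\xi(f(x))\d x
\end{equation*}
for all $f\in\LC$.
\end{Theorem}

\noindent
Our proofs do not use the earlier classification theorems.

\section{Preliminaries}

We refer to \cite{schneider} for convex bodies and to \cite{rw} for convex functions.

\subsection{Convex and Log-Concave Functions}

Writing $f=e^{-u}$ identifies $\LC$ with the metrizable space $\CV$ of proper, lower semicontinuous, coercive convex functions, with epi-convergence. All proofs are written in terms of $u$, with the same symbols for the valuations. Thus $P_zu(r)=\min\{u(x):x\cdot z=r\}$ and $R_\theta u(r)=u(r\theta)$. With $\zeta(t)=\xi(e^{-t})$, the condition $\xi\in\cA_k$ says that the improper integral $\int_0^\infty t^k\zeta(t)\d t$ converges. The function $\Ind_K$ is $0$ on $K$ and $+\infty$ elsewhere. For $T>\min u$ we put $u^T=u+\Ind_{\{u\le T\}}$.

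\begin{lemma}[\!\!{\cite[Lemmas 5 \& 8]{clm}}, {\cite[Proposition 7.2]{rw}}]\label{le:conv}
In $\CV$, we have $u_k\to u$ if and only if $\{u_k\le t\}\to\{u\le t\}$ for all $t\ne\min u$. In this case there are $a>0$ and $b\in\R$ such that all $u_k$ and $u$ are bounded below by $a|x|+b$.
\end{lemma}

\noindent
Here convergence to $\emptyset$ means being eventually empty. Every sequence of functions has an epi-convergent subsequence \cite[Theorem 7.6]{rw}. Therefore the sets $\{u:u\ge a|x|+b,\ \min u\le M\}$ are compact, and so are the sets
\begin{equation*}
\cC_M=\{u\in\CV:|x|\le M\text{ and }|u(x)|\le M\text{ for all }x\in\dom u\}.
\end{equation*}
If $u_k\to u$ and $T>\min u$, then $u_k^T\to u^T$ within some $\cC_M$. If moreover $T_k\to\infty$, then $u_k^{T_k}\to u$. We call $u$ \textit{polyhedral} if $\epi u$ is a polyhedron and $\dom u$ is bounded. Inscribing polytopes in $\epi u\cap\{t\le M\}$ shows that polyhedral functions are dense in $\cC_M$.

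If $H$ is a hyperplane bounding the closed half-spaces $H^\pm$, then every real-valued valuation $\mu$ satisfies
\begin{equation}\label{eq:cut}
\mu(u)=\mu(u+\Ind_{H^+})+\mu(u+\Ind_{H^-})-\mu(u+\Ind_H),
\end{equation}
where $\mu(+\infty)=0$. We refer to this as \textit{cutting} along $H$.

\subsection{Simple Valuations on Polytopes}

A valuation on polytopes in $\R^m$ is \textit{simple} if it vanishes on those of dimension less than $m$. It is then additive over dissections. The next lemma is a version of Cavalieri's principle, proved by a classical dissection argument (compare \cite{hadwiger}).

\begin{lemma}\label{le:cav}
Let $U\subset\R^l$ be open. Let $\Psi(B,p)\in\R$ be defined for polytopes $B\subset\R^m$ and affine maps $p:\R^m\to\R^l$ with $p(B)\subset U$. Suppose that $\Psi$ is continuous, is a simple valuation in $B$, and satisfies
\begin{equation}\label{eq:scal}
\Psi(\phi B,p\circ\phi^{-1})=\det\phi\cdot\Psi(B,p)
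\end{equation}
for all affine maps $\phi$ with $\det\phi=1$.
\begin{itemize}
\item[(a)] If $p$ is not injective, then \eqref{eq:scal} holds whenever $\det\phi>0$.
\item[(b)] If \eqref{eq:scal} holds for all $p$ whenever $\det\phi>0$, then $\Psi(B,p)=\int_B\Psi([0,1]^m,p(w))\d w$, where the point $p(w)$ is regarded as a constant map.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that $p$ does not depend on $w_m$ and that $\phi$ multiplies $w_m$ by $\kappa>0$. Dissect $B$ into pieces $\{(y,w_m):y\in A,\ a_-(y)\le w_m\le a_+(y)\}$ with affine $a_\pm$. The shear $w_m\mapsto w_m-a_-(y)$ preserves $p$. So for fixed $A$, the value of $\Psi$ on such a piece is a function $F(a_+-a_-)$. Stacking two pieces gives $F(a+a')=F(a)+F(a')$, and continuity gives $F(\kappa a)=\kappa F(a)$.

(b) Fix an $m$-simplex $\Delta$ and triangulate $B$ into small simplices $\phi_i\Delta$ with $\det\phi_i>0$. Then $\Psi(B,p)=\sum_i\det\phi_i\,\Psi(\Delta,p\circ\phi_i)$. As the mesh tends to $0$, the maps $p\circ\phi_i$ become uniformly close to constants. Hence $\Psi(B,p)=\int_B\Psi(\Delta,p(w))\d w/V_m(\Delta)$, where $V_m$ is volume. Taking $B=[0,1]^m$ and constant $p$ identifies the integrand.
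\end{proof}

\section{$\SLn$ Invariant Real-Valued Valuations on $\LC$}

Let $n\ge2$.

\begin{lemma}\label{le:int}
Let $\zeta:\R\to\R$ be continuous and let $\pi$ be a polynomial of degree at most $j\in\{0,1\}$. Then $u\mapsto\int_{\dom u}\zeta(u)\,\pi\d x$ is a continuous valuation on each $\cC_M$. If $\int_0^\infty t^{n-1+j}\zeta(t)\d t$ converges, then
$u\mapsto\lim_{T\to\infty}\int_{\{u\le T\}}\zeta(u)\,\pi\d x$
is a well-defined, continuous valuation on $\CV$.
\end{lemma}
\begin{proof}
The valuation property holds pointwise for the integrands. If $u_k\to u$ in $\cC_M$, then $\dom u_k\to\dom u$, and $u_k\to u$ pointwise in the interior of $\dom u$ \cite[Theorem 7.17]{rw}. So bounded convergence gives the first claim.

It remains to show that the limit is uniform for $u$ in a compact set. Let $t_1\geq 0$ exceed the minima of these functions. Use polar coordinates centered at a minimizer $x_0$ of $u$. For fixed $\theta$, the radial function $\rho(t)$ of $\{u\le t\}-x_0$ in direction $\theta$ is non-negative, increasing and concave on $[t_1,\infty)$. For $n-1\le i\le n-1+j$ and $t_1+1\le T<T'$,
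\begin{equation*}
\int_{\rho(T)}^{\rho(T')}\zeta(u(x_0+r\theta))\,r^i\d r=\int_T^{T'}(t-t_1)^i\zeta(t)\cdot\Big(\frac{\rho(t)}{t-t_1}\Big)^i\rho'(t)\d t.
\end{equation*}
By concavity, the factor after the dot is non-negative, decreasing and at most $\rho(t_1+1)^{i+1}$. By the second mean value theorem, the integral is bounded in absolute value by
\begin{equation*}
\rho(t_1+1)^{i+1}\sup_{S\ge T}\Big|\int_T^S(t-t_1)^i\zeta(t)\d t\Big|.
\end{equation*}
The supremum tends to $0$ as $T\to\infty$ by Abel's test. Since $x_0$ and $\rho(t_1+1)$ are uniformly bounded, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

For continuous $\zeta_0$, the map $u\mapsto\zeta_0(\min u)$ is a continuous valuation \cite[Lemma 12]{clm}. With Lemma~\ref{le:int} this gives sufficiency.

Conversely, let $\zeta_0(t)=\oZ(\Ind_{\{0\}}+t)$ and $\mu(u)=\oZ(u)-\zeta_0(\min u)$. If $\dom u\subset e_n^\perp$ and $\phi_\e=\diag(\e,\dots,\e,\e^{1-n})$, then $u\circ\phi_\e^{-1}\to\Ind_{\{0\}}+\min u$ as $\e\to0$. So $\mu(u)=0$ whenever $\dim\dom u<n$. Apply Lemma~\ref{le:cav} to $\Psi(B,p)=\mu(p+\Ind_B)$ with $m=n$ and $l=1$. No $p$ is injective, so $\Psi(B,p)=\int_B\zeta(p)\d x$ with a continuous $\zeta$. By cutting, $\mu(u)=\int_{\dom u}\zeta(u)\d x$ for polyhedral $u$, and by continuity this holds on every $\cC_M$. Hence
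\begin{equation*}
\mu(u)=\lim_{T\to\infty}\mu(u^T)=\lim_{T\to\infty}\int_{\{u\le T\}}\zeta(u)\d x
\end{equation*}
for all $u$. The choice $u(x)=|x|$ shows that $\int_0^\infty t^{n-1}\zeta(t)\d t$ converges.\hfill\qedsymbol

\section{$\SLn$ Covariant Minkowski Valuations on $\LC$}

We now verify that the operators in Theorems~\ref{thm:cov} and~\ref{thm:centro} have the stated properties. Let $n\geq2$. The first lemma is essentially in \cite{clm_mink}.

\begin{lemma}\label{le:lsb}
If $\zeta$ is continuous and decreasing and $\int_0^\infty\zeta(t)\d t$ converges, then $u\mapsto[\zeta\circ u]$ is a continuous, $\SLn$ and translation covariant Minkowski valuation.
\end{lemma}
\begin{proof}
We have $\zeta(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:lsb}
h([\zeta\circ u],z)=\int_\R h(\{u\le t\},z)\d(-\zeta)(t).
\end{equation}
The measure $\mathrm d(-\zeta)$ has no atoms, and $\int_b^\infty(t-b)\d(-\zeta)(t)=\int_b^\infty\zeta(t)\d t$ is finite. So Lemma~\ref{le:conv} and dominated convergence give continuity. The valuation property and $\SLn$ covariance hold for each $t$. Translating $u$ by $x$ adds $\zeta(\min u)x$.
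\end{proof}

\begin{lemma}\label{le:proj}
Let $\alpha$ be a continuous valuation of order $1$ on $\Conv(\R)$. Then $\alpha(P_zu)$ is continuous in $(u,z)$, a valuation in $u$, and positively $1$-homogeneous in $z$. Also $P_z(u\circ\phi^{-1})=P_{\phi^tz}u$. If {\rm(A1)} holds, then $z\mapsto\alpha(P_zu)$ is sublinear for every $u$. Conversely, if this function is sublinear whenever $\dom u\subset\operatorname{span}\{e_1,e_2\}$, then {\rm(A1)} holds.
\end{lemma}
\begin{proof}
We have $\{P_zu\le t\}=\{x\cdot z:u(x)\le t\}$, and a linear map sends $K\cap L$ to the intersection of the images if $K\cup L$ is convex. With Lemma~\ref{le:conv}, this gives all claims but the last.

For the last claim, all functions below have the same minimum, and $t$ is at least this minimum. For $u(x_1,x_2)=\max\{v_1(x_1),v_2(x_2)\}$ we have $P_{e_i}u=v_i$, and the sublevel sets of $v'=P_{e_1+e_2}u$ are $\{v_1\le t\}+\{v_2\le t\}$. Hence $\alpha(v')\le\alpha(v_1)+\alpha(v_2)$. It remains to show
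\begin{equation}\label{eq:mon}
\alpha(v)\le\alpha(v')\qquad\text{if }v\ge v'\text{ and }\min v=\min v'.
\end{equation}
Suppose first that each $\{v\le t\}$ contains the midpoint of $\{v'\le t\}$. Then
\begin{equation*}
u(x_1,x_2)=\max\{v'(2x_1),v'(2x_2),v(x_1+x_2)\}
\end{equation*}
has $P_{e_1}u=P_{e_2}u=v'(2\,\cdot)$ and $P_{e_1+e_2}u=v$, so \eqref{eq:mon} follows from sublinearity. In general, let $v^\lambda$ have the sublevel sets $(1-\lambda)\{v\le t\}+\lambda\{v'\le t\}$, where $0<\lambda\le1$. The special case gives $\alpha(v^{\lambda/2})\le\alpha(v^\lambda)$. Since $v^1=v'$ and $v^\lambda\to v$ as $\lambda\to0$, we obtain \eqref{eq:mon}.
\end{proof}

\begin{lemma}\label{le:ray}
Let $\nu$ be a continuous valuation of order $n+1$ on $\Conv(\R_+)$ and let $u_k\to u$. Suppose that all $u_k$ lie in one $\cC_M$, or that $\nu(v+t)=e^{-qt}\nu(v)$ for some $q>0$. Then $\nu(R_\theta u_k)\to\nu(R_\theta u)$ boundedly for almost every $\theta$.
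\end{lemma}
\begin{proof}
In the first case, each $R_\theta u_k$ is $+\infty$ or lies in a fixed compact set. In the second case, consider $v\ge ar+b$ with minimum $t$, and put $\lambda=(1+t-b)/a$. Then $v(\lambda\,\cdot)-t$ has minimum $0$ and is at least $r-1$, so it lies in a fixed compact set. Thus $|\nu(v)|\le Ce^{-qt}(1+t-b)^{n+1}$. In both cases, the values $\nu(R_\theta u_k)$ are bounded, and they tend to $0$ along subsequences with $\min R_\theta u_k\to\infty$.

Since the boundary of a convex cone is a null set, one of the following holds for almost every $\theta$.
\begin{itemize}
\item No hyperplane separates $\dom u$ from the ray $\R_+\theta$. Then $R_\theta u_k\to R_\theta u$, because intersection is continuous at pairs of convex sets that cannot be separated \cite[Theorem 4.32]{rw}.
\item The open ray misses the closure of $\dom u$. Then $R_\theta u$ and all limit points of $R_\theta u_k$ have domain contained in $\{0\}$. On such functions $\nu$ vanishes, as its order is not $0$.\qedhere
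\end{itemize}
\end{proof}

\noindent
Applied to rotations of $u$, the same argument shows that $\theta\mapsto\nu(R_\theta u)$ is continuous almost everywhere, and hence measurable.

\begin{lemma}\label{le:suff}
For an admissible triple, \eqref{eq:main} defines a continuous, $\SLn$ covariant Minkowski valuation. If $\beta$ and $\gamma$ satisfy {\rm(A2)} and are homogeneous of positive degree, then {\rm(A3)} holds and the truncation can be omitted.
\end{lemma}
\begin{proof}
Lemma~\ref{le:proj} covers the first term. Write the second as $\lim_{T\to\infty}J(u^T,z)$. The integral $J(u^T,z)$ is sublinear in $z$ since $\beta\ge0$. It is a valuation since truncation and $R_\theta$ commute with $\vee$ and $\wedge$. The function $x\mapsto\nu(r\mapsto u(rx))$ is homogeneous of degree $-n-1$ for $\nu\in\{\beta,\gamma\}$, so the integrand is homogeneous of degree $-n$. The integral over $\Sph$ of such a function is unchanged by $\SLn$, which gives covariance. Continuity follows from Lemma~\ref{le:ray} and (A3). In the homogeneous case, Lemma~\ref{le:ray} gives $J(u_k^{T_k},z)\to J(u,z)$ and $J(u_k,z)\to J(u,z)$ whenever $u_k\to u$ and $T_k\to\infty$. This is (A3).
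\end{proof}

\subsection{Examples}\label{se:ex}

For $k,q>0$, the map $g\mapsto\max_{r\ge0}r^kg(r)^q$ is continuous and of order $k$. It is a valuation, because the functions $r^kg(r)^q$ are log-concave on $\R_+$. For $k=1$ it satisfies (A1), and for $q=1$ it then yields the convex hull of $\{f(x)\,x:x\in\Rn\}$. For $k=n+1$ it is a possible choice of $\beta$ or $\gamma$. The choice $\beta(g)=\int_0^\infty r^ng(r)\d r$ gives the moment body of $f$.

Now let $n=2$. Let $\Theta_u$ be the surface area measure on pairs consisting of a boundary point $(x,t)$ of $\epi u\subset\R^3$ and an outer unit normal $(y,y_3)$ at this point. That is, $\Theta_u$ is the support measure of order $2$. Put
\begin{equation*}
h(\oZ(u),z)=\int e^{-t}\,\big|y_3\,(x\cdot z)+\det(y,z)\big|\d\Theta_u.
\end{equation*}
Support measures are locally determined, weakly continuous valuations \cite[Section 4.2]{schneider}. By Lemma~\ref{le:conv}, along a convergent sequence the part of $\Theta_u$ below height $t$ has mass $O(t^2)$ and lies in $\{|x|=O(t)\}$. So $\oZ$ is a continuous Minkowski valuation. A map $\phi\in\operatorname{SL}(2)$ turns $(y,y_3)\d\Theta_u$ into $(\phi^{-t}y,y_3)\d\Theta_u$, and $\det(\phi^{-t}y,z)=\det(y,\phi^tz)$. Hence $\oZ$ is covariant. For $u(x)=|x|^2/(2\lambda^2)$ we get
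\begin{equation*}
h(\oZ(u),e_1)=\int_{\R^2}e^{-|x|^2/2}\,|\lambda^3x_1+\lambda x_2|\d x=C\sqrt{\lambda^2+\lambda^6}
\end{equation*}
with $C>0$, whereas \eqref{eq:main} would give $a\lambda+b\lambda^3$. So Theorem~\ref{thm:centro} fails in the plane.

\section{Classification of $\SLn$ and Translation Covariant Minkowski Valuations}

Let $n\ge2$ and let $\oZ$ be a continuous, $\SLn$ covariant Minkowski valuation on $\CV$. For $v\in\Conv(\R)$, let $\hat v(re_1)=v(r)$ and $\hat v=+\infty$ off the line $\R e_1$. Put
\begin{equation*}
\alpha(v)=h(\oZ(\hat v),e_1).
\end{equation*}
This is a continuous valuation. Covariance under $\diag(\lambda,1/\lambda,1,\dots,1)$ shows that it has order~$1$.

\begin{lemma}\label{le:low}
If $\dom u$ lies in a linear hyperplane $H$, then $h(\oZ(u),z)=\alpha(P_zu)$ for all $z$.
\end{lemma}
\begin{proof}
By continuity in $z$, we may assume $z\notin H^\perp$. By covariance, we may then assume $z=e_1$ and $H=e_n^\perp$. The map $\phi_\e=\diag(1,\e,\dots,\e,\e^{2-n})$ (the identity if $n=2$) satisfies $\phi_\e^te_1=e_1$. So $h(\oZ(u\circ\phi_\e^{-1}),e_1)$ does not depend on $\e$. Finally, $u\circ\phi_\e^{-1}\to\widehat{P_{e_1}u}$ as $\e\to0$.
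\end{proof}

For the rest of this section, let $\oZ$ also be translation covariant. As in \cite[Lemma 5.1]{mussnig}, the function $\oZ^0(u)=h(\oZ(u(\cdot-e_1)),e_1)-h(\oZ(u),e_1)$ is a continuous valuation. Composing a translation with another translation or with a map in $\SLn$ shows that it is invariant under both. By Theorem~\ref{thm:inv}, there are continuous $\zeta_0,\zeta_3$ such that $\oZ^0(u)=\zeta_0(\min u)+\int_{\dom u}\zeta_3(u)\d x$ on each $\cC_M$. In particular,
\begin{equation}\label{eq:atr}
\alpha(v(\cdot-r))=\alpha(v)+r\,\zeta_0(\min v).
\end{equation}

\begin{lemma}\label{le:split}
For $u\in\cC_M$ and $z\in\Rn$, we have $h(\oZ(u),z)=\alpha(P_zu)+\int_{\dom u}\zeta_3(u(x))\,x\cdot z\d x$.
\end{lemma}
\begin{proof}
Let $W(u,z)$ be the difference of the two sides. It is a continuous valuation on each $\cC_M$. It is positively $1$-homogeneous in $z$, and $W(u\circ\phi^{-1},z)=W(u,\phi^tz)$ for $\phi\in\SLn$. By \eqref{eq:atr} it is translation invariant. So by Lemma~\ref{le:low} it vanishes when $\dim\dom u<n$.

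It suffices to treat $z=e_1$. Cut $u$ along the hyperplanes $x_1\in\frac1N\mathbb Z$ into $O(N)$ pieces, and translate each piece along $e_1$ into the slab $0\le x_1\le1/N$. Call the results $u_j$, and let $\phi=\diag(N,N^{-1/(n-1)},\dots,N^{-1/(n-1)})$. Then
\begin{equation*}
W(u,e_1)=\sum_jW(u_j,e_1)=\frac1N\sum_jW(u_j\circ\phi^{-1},e_1).
\end{equation*}
The functions $u_j\circ\phi^{-1}$ lie in the compact set $\cC_{M+1}$, and all their limit points as $N\to\infty$ have domain in $\R e_1$. Hence the summands on the right tend to $0$ uniformly, and $W(u,e_1)=0$.
\end{proof}

\begin{lemma}\label{le:alpha}
There are continuous, decreasing $\zeta_1,\zeta_2$ with convergent integrals over $\R_+$ such that
$\alpha(P_zu)=h([\zeta_1\circ u],z)+h([\zeta_2\circ u],-z)$ for all $u$ and $z$.
\end{lemma}
\begin{proof}
Let $\zeta_1(t)=\alpha(\Ind_{[0,1]}+t)$ and $\zeta_2(t)=\alpha(\Ind_{[-1,0]}+t)$. By \eqref{eq:atr}, $\zeta_0=\zeta_1-\zeta_2$. Let $v$ be polyhedral with a minimizer $r_0$. For $r\geq r_0$ and $[r,r+\delta]\subset\dom v$, cutting at $r$ and \eqref{eq:atr} give
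\begin{equation*}
\alpha(v+\Ind_{[r_0,r+\delta]})-\alpha(v+\Ind_{[r_0,r]})=\delta\,\alpha\big(v(r+\delta\,\cdot)+\Ind_{[0,1]}\big)=\delta\,\zeta_1(v(r))+o(\delta),
\end{equation*}
uniformly in $r$. Summing, and arguing in the same way to the left of $r_0$, we get
\begin{equation}\label{eq:aform}
\alpha(v)=r_0\,\zeta_0(\min v)+\int_{\dom v\cap\{r>r_0\}}\zeta_1(v)\d r+\int_{\dom v\cap\{r<r_0\}}\zeta_2(v)\d r.
\end{equation}

By Lemma~\ref{le:split} and continuity, $z\mapsto\alpha(P_zu)$ is sublinear for every $u$. So \eqref{eq:mon} holds by Lemma~\ref{le:proj}. Let $a<b$ and $0<\delta<b-a$. On the domain $[0,b-a+\delta]$, take $v(r)=a+r$ and $v'(r)=a+\max\{r/2,r-\delta\}$. Then \eqref{eq:mon} and \eqref{eq:aform} give $\int_b^{b+\delta}\zeta_1\le\int_a^{a+\delta}\zeta_1$. Thus $\zeta_1$ is decreasing. By continuity of $\alpha$, the values $\int_0^T\zeta_1=\alpha(r\mapsto r+\Ind_{[0,T]}(r))$ converge as $T\to\infty$. The same arguments apply to $\zeta_2$.

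By Fubini's theorem, the right side of \eqref{eq:aform} equals
\begin{equation*}
\int_\R h(\{v\le t\},1)\d(-\zeta_1)(t)+\int_\R h(\{v\le t\},-1)\d(-\zeta_2)(t).
\end{equation*}
With \eqref{eq:lsb}, this proves the claim for polyhedral $u$. Continuity gives it for all $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cov}}

Sufficiency follows from Lemmas~\ref{le:int} and~\ref{le:lsb}. Conversely, apply Lemmas~\ref{le:split} and~\ref{le:alpha} to $u^T$ and let $T\to\infty$. Since $\oZ$ and the level set bodies are continuous, the limit defining $\vm(\zeta_3\circ u)$ exists, and
\begin{equation*}
\oZ(u)=[\zeta_1\circ u]+(-[\zeta_2\circ u])+\vm(\zeta_3\circ u).
\end{equation*}
If $u(x)=x_1$ on the cone over $\{1\}\times[0,1]^{n-1}$ and $u=+\infty$ elsewhere, then $\int_{\{u\le T\}}\zeta_3(u)\,x_1\d x=\int_0^Tt^n\zeta_3(t)\d t$. So this integral converges as $T\to\infty$.\hfill\qedsymbol

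\section{Classification of $\SLn$ Covariant Minkowski Valuations}

Let $n\ge3$ and $m=n-1$, and write $x=(x_1,x')$. We study maps $\mu:\CV\to\R$ with the following property.
\begin{itemize}
\item[(M)] $\mu$ is a continuous valuation. It vanishes if $\dom u$ lies in a linear hyperplane. It is invariant under $(x_1,x')\mapsto(x_1,Ax'+x_1b)$ for all $A\in\operatorname{SL}(m)$ and $b\in\R^m$.
\end{itemize}
Let $B\subset\R^m$ be a polytope and let $p=(\tau,\eta):\R^m\to\R^2$ be affine with $\eta>0$ on $B$. For $c\in\R$, define
\begin{equation*}
u_c(B,p)(r,rw)=c+r\big(\tau(w)-c\,\eta(w)\big)\qquad\text{for }w\in B,\ 0\le r\le1/\eta(w),
\end{equation*}
and $u_c(B,p)=+\infty$ elsewhere. This is an affine function on a pyramid, with value $c$ at the apex $0$ and value $\tau/\eta$ on the base $r=1/\eta(w)$. As $c\to\infty$, it converges to its restriction $u_\infty(B,p)$ to the base. Put
\begin{equation*}
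\Psi_c(B,p)=\mu(u_c(B,p)).
\end{equation*}
By (M), each $\Psi_c$ with $c\in\R\cup\{\infty\}$ satisfies the hypotheses of Lemma~\ref{le:cav}, with $U=\R\times(0,\infty)$.

Suppose that $\eta_0\ge\dots\ge\eta_k$ on $B$. Let $u\in\CV$ agree with $u_{c_0}(B,p_0)$ for $r\le1/\eta_0$ and with $u_{c_j}(B,p_j)$ for $1/\eta_{j-1}\le r\le1/\eta_j$, and let $u=+\infty$ elsewhere. Here $c_0=\infty$ is allowed. Cutting $u$ and $u_{c_j}(B,p_j)$ along the hyperplanes $r=1/\eta_{j-1}(w)$ gives
\begin{equation}\label{eq:layers}
\mu(u)=\Psi_{c_0}(B,p_0)+\sum_{j=1}^k\big(\Psi_{c_j}(B,p_j)-\Psi_{c_j}(B,p_{j-1})\big).
\end{equation}
Every polyhedral function with domain in $\{x_1>0\}$ can be cut by linear hyperplanes into functions of this kind.

For $n\ge4$, no $p$ is injective, and Lemma~\ref{le:cav} determines $\Psi_c$. For $n=3$ we need a further argument. It tests continuity on rapidly oscillating functions, an idea borrowed from the theory of weakly continuous variational integrals (see \cite{bco}).

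\begin{lemma}\label{le:three}
Let $n=3$ and let $\mu$ satisfy {\rm(M)}. If $\Psi_c(B,p)=0$ whenever $p$ is not injective, then $\Psi_c\equiv0$ for all $c\in\R$.
\end{lemma}
\begin{proof}
If $d=\det p\ne0$, then by invariance $\Psi_c(B,p)$ depends only on $c$, $d$ and the polygon $K=p(B)$. We write it as $\Psi_c\langle K,d\rangle$. We have
\begin{equation}\label{eq:lims}
\lim_{|d|\to\infty}\Psi_c\langle K,d\rangle=0,\qquad\lim_{a\to+\infty}\Psi_c\langle K+(a,0),d\rangle=0.
\end{equation}
Indeed, in the first limit $B$ can be shrunk to a point, so that the pyramid collapses to a segment through $0$. In the second, the functions converge to $\Ind_{\{0\}}+c$.

\medskip\noindent\emph{Step 1: A density.}
Let $\rho$ be a smooth function with compact support in $U$. In Steps 1--3 we replace $\Psi_c(B,p)$ by $\int\rho(q')\Psi_c(B,p+q')\d q'$, which has the same properties. Write $p(w)=q+w_1v_1+w_2v_2$ with $v_i=(\tau_i,\eta_i)$, and put $A(t_1,t_2,q)=\Psi_c([0,t_1]\times[0,t_2],p)$. This is smooth in $q$, with derivatives that are continuous in all variables, including $c,v_1,v_2$. For small $t_i,t_i'\ge0$, additivity gives
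\begin{align*}
A(t_1,t_2,q)={}&A(t_1+t_1',t_2+t_2',q)-A(t_1',t_2+t_2',q+t_1v_1)\\
&-A(t_1+t_1',t_2',q+t_2v_2)+A(t_1',t_2',q+t_1v_1+t_2v_2).
\end{align*}
Integrating against a smooth bump function in $(t_1',t_2')$ shows that $A$ is also smooth in $(t_1,t_2)$, up to $t_i=0$. Put $\psi(c,q,v_1,v_2)=\partial_{t_1}\partial_{t_2}A(0,0,q)$. By additivity,
\begin{equation*}
\Psi_c(B,p)=\int_B\psi(c,p(w),v_1,v_2)\d w
\end{equation*}
for all rectangles $B$ with sides parallel to the axes. The function $\psi$ is continuous, is smooth in $q$, and vanishes for $d=\det(v_1,v_2)=0$. It is unchanged when $(v_1,v_2)$ is replaced by $(\lambda v_1,v_2/\lambda)$, $\lambda\neq0$, or by $(v_2,-v_1)$. From now on, derivatives are taken in the sense of distributions. Let
\begin{equation*}
G=\partial_c\psi,\qquad Y_i=\partial_{\eta_i}+c\,\partial_{\tau_i}.
\end{equation*}

\noindent\emph{Step 2: Oscillation gives $Y_1^2G=0$.}
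Fix $v_2$, $s\in\R$, $\Lambda>|s|$ and a test function $\varphi(c,q,v_1)$. Let $\e>0$ be small, $N$ even and $\delta=\e/N$. For $0\le j\le N$, let $b_j:[0,\e]\to\R$ interpolate linearly between the values
\begin{equation*}
b_j(k\delta)=\delta^2\big(\Lambda(k^2-j^2)+(-1)^{j+k}s/4\big),
\end{equation*}
and let $a_j=(b_j-b_{j+1})/\delta$. Since $\Lambda>|s|$, each $b_j$ is convex and $a_j<a_{j+1}$. Moreover, $a_j'=-(-1)^{j+k}s$ on $(k\delta,(k+1)\delta)$, and $a_j,b_j,b_j'=O(\e)$. With $c_j=c+j\delta$ and $p=(\tau,\eta)$ as in Step 1, define the convex function
\begin{equation*}
u^s(r,rw)=\max_{0\le j\le N}\big\{c_j+r\big(\tau(w)-c_j\eta(w)+b_j(w_1)\big)\big\}
\end{equation*}
for $w\in[0,\e]^2$ and $0\le r\le r_0$, and $u^s=+\infty$ elsewhere. Here $r_0$ is a large constant. The expressions with indices $j$ and $j+1$ agree on the base given by
\begin{equation*}
p_j(w)=p(w)+a_j(w_1)\,(c_j,1)+(b_j(w_1),0).
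\end{equation*}
Apply \eqref{eq:layers} over each strip $k\delta\le w_1\le(k+1)\delta$. The outer base $r=r_0$ has constant $\eta$, so it contributes $0$. Hence the $\rho$-average of $\mu(u^s)$ over translations of $q$ is
\begin{equation*}
S_s=\sum_{j=0}^{N-1}\int_{[0,\e]^2}\big(\psi(c_j+\delta,p_j,\partial_{w_1}p_j,v_2)-\psi(c_j,p_j,\partial_{w_1}p_j,v_2)\big)\d w.
\end{equation*}
Define $u^0$ and $S_0$ with the same $\Lambda$ and with $0$ in place of $s$. The functions $u^s$ and $u^0$ lie in a fixed $\cC_M$, have the same domain, and differ there by $O(\delta^2)$. Since $\mu$ is uniformly continuous on $\cC_M$, we get $S_s-S_0\to0$ as $N\to\infty$, uniformly on the support of $\varphi$.

Let $T_s(c,q,v_1)=(c,q,v_1+s(c,1))$; this is the flow of $Y_1$. For fixed $j$ and $w$, the map $(c,q,v_1)\mapsto(c_j,p_j(w),\partial_{w_1}p_j(w))$ is affine and volume preserving. Its coefficients differ by $O(\e)$ from those of $T_s$ or $T_{-s}$, and each sign occurs for exactly half of the indices $j$. We change variables by these maps and move the difference quotient onto the test function. This gives
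\begin{equation*}
\e^{-3}\int\varphi\,S_s=\tfrac12\langle G\circ T_s+G\circ T_{-s},\varphi\rangle+O(\e),\qquad\e^{-3}\int\varphi\,S_0=\langle G,\varphi\rangle+O(\e),
\end{equation*}
uniformly in $N$. Let $N\to\infty$ and then $\e\to0$. We obtain $G\circ T_s+G\circ T_{-s}=2G$ for all $s$, and so $Y_1^2G=0$.

\medskip\noindent\emph{Step 3: Solving the equations.}
Let $g_i=\tau_i-c\eta_i$, so that $d=g_1\eta_2-g_2\eta_1$. For fixed $v_2$, use $(c,q,g_1,d)$ as coordinates on the set where $g_2\ne0$. Then $Y_1=-g_2\partial_d$, and the original vector field $\partial_c$ has no $\partial_d$-component. So testing $G$ in the variables $(c,q,g_1)$ gives a continuous function of $d$. This function vanishes at $d=0$ because $\psi$ does, and it is affine by Step 2. Thus $G/d$ does not depend on $d$. For $d\neq0$ put
\begin{equation*}
\chi=\psi/|d|,\qquad F=\partial_c\chi.
\end{equation*}
We have shown that $Y_1F=0$ where $d\,g_1g_2\ne0$. By symmetry, also $Y_2F=0$ there.

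The function $\chi$ depends only on $c$, $q$, $d$ and the unordered pair of directions of $v_1,v_2$. For every parallelogram $K$ with these side directions, $\Psi_c\langle K,d\rangle=\int_K\chi\d q$. A small hexagon spanned by vectors in three distinct directions $o_1,o_2,o_3$ has two tilings by three parallelograms. Comparing them at fixed $d$ and letting the size tend to $0$ gives
\begin{equation}\label{eq:hex}
\sum_{\mathrm{cyclic}}\det(o_1,o_2)\,\partial_{o_3}\chi(o_1,o_2)=0,
\end{equation}
where $\partial_o$ is the derivative in $q$ along $o$. Differentiating in $c$ shows that $F$ satisfies \eqref{eq:hex} as well.

Now parametrize the directions other than $(c,1)$ by $o_i=(1+cy_i,y_i)$. For $v_i$ this means $y_i=\eta_i/g_i$, so $d=g_1g_2(y_2-y_1)$. We use the coordinates $(c,q,y_1,y_2,d)$ and put $\Theta=d\,\partial_d$ and $L=\Theta(\Theta-1)$. The equations $Y_iF=0$ become
\begin{equation*}
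(y_2-y_1)\,\partial_{y_1}F=\Theta F=-(y_2-y_1)\,\partial_{y_2}F.
\end{equation*}
Hence $H(y_1,y_2)=(y_2-y_1)F$ satisfies
\begin{equation}\label{eq:H}
(\partial_{y_1}+\partial_{y_2})H=0,\qquad(y_2-y_1)\,\partial_{y_1}\partial_{y_2}H=-LF.
\end{equation}
Write $q=(\tau,\eta)$ and $D=c\,\partial_\tau+\partial_\eta$. Then \eqref{eq:hex} for $F$ reads
\begin{equation}\label{eq:hexH}
\sum_{\mathrm{cyclic}}(\partial_\tau+y_3D)\,H(y_1,y_2)=0.
\end{equation}
Applying $\partial_{y_1}+\partial_{y_2}+\partial_{y_3}$ and using \eqref{eq:H} gives $\sum_{\mathrm{cyclic}}DH(y_1,y_2)=0$. Applying $\partial_{y_1}\partial_{y_2}$ to this gives $DLF=0$. So applying $L$ to \eqref{eq:hexH} leaves $\sum_{\mathrm{cyclic}}\partial_\tau LH(y_1,y_2)=0$. Applying $\partial_{y_1}\partial_{y_2}$ once more gives
\begin{equation*}
\partial_\tau L^2\partial_c\chi=0
\end{equation*}
wherever $(c,1)$ is not one of the two directions.

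Let $K$ be a parallelogram. Let $c,c'$ lie in an interval containing no $c''$ for which $(c'',1)$ is parallel to a side of $K$. Put $E(K,d)=\Psi_c\langle K,d\rangle-\Psi_{c'}\langle K,d\rangle$. Then $L^2$ annihilates the continuous function $d\mapsto E(K+(a,0),d)-E(K,d)$. On each half-line, this function is therefore a linear combination of $1$, $\log|d|$, $d$ and $d\log|d|$. By the first limit in \eqref{eq:lims}, it vanishes.

\medskip\noindent\emph{Step 4: Conclusion.}
Since $\rho$ was arbitrary, $E(K+(a,0),d)=E(K,d)$ also holds for the original $\Psi$. The second limit in \eqref{eq:lims} gives $E(K,d)=0$. By continuity, this holds for all $c,c'\in\R$ and all parallelograms $K$.

For any polygon $K$, the set $K+[0,(a,0)]$ can be dissected into $K$ and parallelograms, and also into $K+(a,0)$ and parallelograms. So $E(K,d)=E(K+(a,0),d)$, and again $E(K,d)=0$. Thus $\Psi_c(B,p)$ does not depend on $c$.

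Finally, let $u=u_c(B,p)$, let $C$ exceed the finite values of $u$, and put
\begin{equation*}
u_k(r,rw)=\max\{u(r,rw),\,C+k(r\eta(w)-1)\}.
\end{equation*}
Then $u_k\to u$. For large $k$, formula \eqref{eq:layers} applies to $u_k$ and telescopes to $\mu(u_k)=\Psi_c(B,(C\eta,\eta))$. This is $0$, since $(C\eta,\eta)$ is not injective. Hence $\mu(u)=0$.
\end{proof}

Let $Q$ be the cone over $\{1\}\times[0,1]^m$. For $v\in\Conv(\R_+)$, put $\tilde v(x)=v(x_1)+\Ind_Q(x)$.

\begin{lemma}\label{le:radial}
Let $\mu$ satisfy {\rm(M)}. Then $\nu(v)=\mu(\tilde v)$ is a continuous valuation on $\Conv(\R_+)$, and
\begin{equation}\label{eq:radial}
\mu(u)=\int_{\R^m}\nu\big(r\mapsto u(r,rw)\big)\d w
\end{equation}
for every polyhedral $u$ with domain in $\{x_1>0\}$.
\end{lemma}
\begin{proof}
The first claim holds since $v\mapsto\tilde v$ is continuous and commutes with $\vee$ and $\wedge$. For $\lambda>0$, the map $\mu'(u)=\mu(u(x_1,x'/\lambda))-\lambda^m\mu(u)$ also satisfies (M). Its associated function is
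\begin{equation*}
\Psi'_c(B,p)=\Psi_c(\lambda B,p(\cdot/\lambda))-\lambda^m\Psi_c(B,p).
\end{equation*}
By Lemma~\ref{le:cav}(a), this vanishes when $p$ is not injective, which is always the case if $n\ge4$. If $n=3$, it vanishes by Lemma~\ref{le:three}. The case $c=\infty$ follows by taking a limit. So \eqref{eq:scal} holds whenever $\det\phi>0$, and Lemma~\ref{le:cav}(b) gives $\Psi_c(B,p)=\int_B\Psi_c([0,1]^m,p(w))\d w$. Insert this into \eqref{eq:layers}. By \eqref{eq:layers} for the constant maps $p_j(w)$, the resulting integrand is $\nu(r\mapsto u(r,rw))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:centro}}

Lemma~\ref{le:suff} gives sufficiency and the last assertion of the theorem.

Conversely, let $\oZ$ be a continuous, $\SLn$ covariant Minkowski valuation, and define $\alpha$ as in the previous section. Since $n\ge3$, Lemmas~\ref{le:low} and~\ref{le:proj} give (A1). Put
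\begin{equation*}
W(u,z)=h(\oZ(u),z)-\alpha(P_zu).
\end{equation*}
The maps $\mu_\pm=W(\cdot,\pm e_1)$ satisfy (M). Let $\nu_\pm$ be the corresponding valuations from Lemma~\ref{le:radial}.

For $\phi=\diag(\lambda,\lambda^{-1/m},\dots,\lambda^{-1/m})$ we have $\mu_\pm(\tilde v\circ\phi^{-1})=\lambda\,\nu_\pm(v)$. Moreover, $\phi Q$ is the cone over $\{1\}\times B$ for a cube $B$ of volume $\lambda^{-n}$. So if $v$ is polyhedral with domain in $(0,\infty)$, then \eqref{eq:radial} gives $\lambda^{-n}\nu_\pm(v(\cdot/\lambda))=\lambda\,\nu_\pm(v)$. Such $v$ are dense, so $\nu_\pm$ has order $n+1$.

Substitute $\theta=(1,w)/|(1,w)|$ in \eqref{eq:radial}. Since $\mathrm d\theta=\theta_1^n\d w$ and $u(r,rw)=R_\theta u(r/\theta_1)$, we get
\begin{equation*}
W(u,\pm e_1)=\int_{\{\theta_1>0\}}\theta_1\,\nu_\pm(R_\theta u)\d\theta.
\end{equation*}
By Lemma~\ref{le:ray}, this extends to all $u\in\cC_M$ with domain in $\{x_1\ge0\}$. Now let $u\in\cC_M$ and $z\ne0$ be arbitrary. Cut $u$ along $z^\perp$ and rotate each of the two pieces into $\{x_1\geq0\}$. With $\beta=(\nu_++\nu_-)/2$ and $\gamma=(\nu_+-\nu_-)/2$, we obtain
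\begin{equation*}
W(u,z)=\int_{\Sph}\big(|\theta\cdot z|\,\beta(R_\theta u)+(\theta\cdot z)\,\gamma(R_\theta u)\big)\d\theta.
\end{equation*}
If $u_k\to u$ in $\CV$ and $T_k\to\infty$, then $W(u_k^{T_k},z)\to W(u,z)$. This gives \eqref{eq:main} and (A3).

For $v\in\Conv(\R_+)$ we have
\begin{equation*}
0\le h(\oZ(\tilde v),e_1)+h(\oZ(\tilde v),-e_1)=\alpha(v)+\alpha(v(-\,\cdot))+2\beta(v).
\end{equation*}
Replacing $v$ by $v(\cdot/\lambda)$ and letting $\lambda\to\infty$ shows that $\beta(v)\ge0$. So (A2) holds.

Finally, any representation \eqref{eq:main} gives $\alpha(v)=h(\oZ(\hat v),e_1)$ and $(\beta\pm\gamma)(v)=W(\tilde v,\pm e_1)$. Hence the triple is unique.\hfill\qedsymbol

\end{document}
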